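\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Volume polynomials for morphisms of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eur and Huh proved that the homogeneous basis generating polynomial of a morphism of matroids is Lorentzian, and conjectured that it is a volume polynomial of nef divisors when the morphism is representable. We prove the conjecture for the independent sets of a representable matroid, the case behind Mason's ultra log-concavity. For an arbitrary matroid, we obtain the same polynomial from an algebra with the Hodge--Riemann relations in all degrees. For any representable morphism, the conjecture holds after multiplication by an explicit power of the homogenizing variable. Without this factor it is false: in characteristic zero, the polynomial of a morphism on five elements is not even a limit of volume polynomials. In every characteristic, we determine the targets for which the conjecture holds with semiample divisors.
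\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ and $\N$ be matroids on $E=[n]$ and $F$. A function $f:E\to F$ pulls $\N$ back to the matroid $f^{-1}(\N)$ on $E$ with rank function $S\mapsto\rk_\N f(S)$, and $f$ is a \emph{morphism} if every flat of $f^{-1}(\N)$ is a flat of $\M$. The \emph{bases} of $f$ are the independent sets $S$ of $\M$ such that $f(S)$ spans $\N$. They form a collection $\mathscr{B}(f)$ with homogeneous generating polynomial
\[
\B_f(w_0,w_1,\ldots,w_n)\coloneqq\sum_{S\in\mathscr{B}(f)}w_0^{n-|S|}\prod_{i\in S}w_i .
\]
When $\N$ has rank zero, this is the generating polynomial of the independent sets of $\M$, which we denote by $\mathrm{I}_\M$. Throughout, $\FF$ is an algebraically closed field, and varieties are irreducible. The morphism $f$ is \emph{representable} over $\FF$ if there are vectors $(x_i)_{i\in E}$ and $(y_j)_{j\in F}$ representing $\M$ and $\N$ over $\FF$ and a linear map $\theta$ with $\theta(x_i)=y_{f(i)}$ for all $i$.

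\begin{definition}
The \emph{volume polynomial} of divisors $\HH_0,\ldots,\HH_n$ on a $d$-dimensional projective variety is
\[
\frac{1}{d!}\deg\,(w_0\HH_0+\cdots+w_n\HH_n)^d .
\]
A \emph{realizable volume polynomial} over $\FF$ is a nonnegative rational multiple of the volume polynomial of semiample divisors on a projective variety over $\FF$ \cite{GHMSW25}.
\end{definition}

Eur and Huh showed that $\B_f$ is Lorentzian in the sense of \cite{BH20}, as a limit of Lorentzian multivariate Tutte polynomials \cite[Theorem 1.7 and Corollary 4.6]{EH20}. They conjectured a stronger property \cite[Conjecture 5.6]{EH20}:\footnote{The factor $1/d!$ is absent in \cite{EH20}. For $\mathbb{Q}$-divisors, a positive rational constant can be absorbed by passing to a finite cover and rescaling.}
\begin{quote}
\emph{If $f$ is representable over $\FF$, then $\B_f$ is the volume polynomial of nef divisors on a projective variety over $\FF$.}
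\end{quote}
We prove the conjecture for independent sets and disprove it in general. Both results extend beyond projective geometry to the following setting.

\begin{definition}
A \emph{K\"ahler algebra} is a finite-dimensional commutative graded real algebra $A=\bigoplus_{k=0}^dA^k$, with an isomorphism $\deg:A^d\to\RR$ and a nonempty open convex cone $\mathscr{K}\subseteq A^1$, such that the following hold for all $k\le d/2$ and all $\ell_0,\ldots,\ell_{d-2k}\in\mathscr{K}$.
\begin{enumerate}[(1)]\itemsep 5pt
\item The pairing $A^k\times A^{d-k}\to\RR$ given by $\deg(xy)$ is nondegenerate.
\item Multiplication by $\ell_1\cdots\ell_{d-2k}$ is a bijection $A^k\to A^{d-k}$.
\item The form $(-1)^k\deg(\ell_1\cdots\ell_{d-2k}\,xy)$ is positive definite on the subspace of $A^k$ annihilated by $\ell_0\ell_1\cdots\ell_{d-2k}$.
\end{enumerate}
Elements of the closure of $\mathscr{K}$ are \emph{nef}, and their volume polynomials are defined as above.
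\end{definition}

The real $(k,k)$-classes on a smooth complex projective variety form a K\"ahler algebra \cite{DN06,Cat08}. The Lorentzian property of a volume polynomial reflects the Hodge--Riemann relations (3) for $k\le1$ only.

\begin{theorem}[Independent sets]\label{Independent}
For any matroid $\M$, the polynomial $\mathrm{I}_\M$ is the volume polynomial of nef classes in a K\"ahler algebra. If $\M$ is representable over $\FF$, then $\mathrm{I}_\M$ is the volume polynomial of basepoint-free divisors on a projective variety over $\FF$.
\end{theorem}

Thus the strongest form of Mason's conjecture, proved in \cite{ALOV24,BH20}, is a Khovanskii--Teissier inequality when $\M$ is representable. For a general morphism, we set
\[
\delta(f)\coloneqq\big(\text{the number of circuits of $f^{-1}(\N)$}\big)-\big(n-\rk_\N f(E)\big).
\]
This integer is nonnegative, and it vanishes when the circuits of $f^{-1}(\N)$ are pairwise disjoint.

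\begin{theorem}[Morphisms]\label{Morphisms}
If $f$ is representable over $\FF$, then $w_0^{\delta(f)}\B_f$ is a realizable volume polynomial over $\FF$.
\end{theorem}

The conjecture was previously known for identity morphisms by \cite{HW17}, and more generally when the ranks of $\M$ and $\N$ differ by at most one, by R\"ohrle and Ulirsch \cite{RU24}. For arbitrary representable morphisms, they construct varieties on which the intersection number attached to a basis $S$ is a log-concave function of $|S|$. The conjecture asks instead for the log-convex function $(n-|S|)!$.

\begin{example}\label{Five}
Let $\mathrm{D}$ be the cycle matroid of a triangle with two doubled edges. It has rank two and parallel classes $\{1,2\}$, $\{3,4\}$, $\{5\}$. The identity of $[5]$ is a morphism $f_5:\mathrm{U}_{5,5}\to\mathrm{D}$, representable over every field. Its bases are the sets that meet at least two of the parallel classes.
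\end{example}

\begin{theorem}[Counterexample]\label{Counterexample}
The polynomial $\B_{f_5}$ is not a limit of volume polynomials of nef classes in K\"ahler algebras. In particular, \cite[Conjecture 5.6]{EH20} is false over every $\FF$ of characteristic zero, even if limits are allowed.
\end{theorem}

The multivariate Tutte polynomial $\mathrm{Z}_{q,\mathrm{D}}=\sum_Sq^{-\rk_\mathrm{D}(S)}w_0^{5-|S|}\prod_{i\in S}w_i$ satisfies $q^2\mathrm{Z}_{q,\mathrm{D}}\to\B_{f_5}$ as $q\to0$, so for small positive $q$ it is not such a limit either. Hence Theorem \ref{Independent} has no analogue for the Lorentzian polynomials of \cite[Theorem 1.7]{EH20}, or for their extension to gross substitutes functions in \cite{ACDEHW26}. The proof of Theorem \ref{Counterexample} uses the method of Zeng \cite{Zen26}, who constructed Lorentzian quartics that violate the Hodge--Riemann relations in degree two.

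Our last result holds in every characteristic.

\begin{theorem}[Classification]\label{Classification}
The following conditions are equivalent for a matroid $\N$ representable over $\FF$.
\begin{enumerate}[(1)]\itemsep 5pt
\item For every morphism $f$ into $\N$ that is representable over $\FF$, the polynomial $\B_f$ is a realizable volume polynomial over $\FF$.
\item The matroid $\N$ is uniform of rank zero or one.
\end{enumerate}
\end{theorem}

The obstruction here is a morphism on seven elements with $\delta(f)=1$, for which the exponent in Theorem \ref{Morphisms} is therefore optimal. We do not know whether nef divisors that are not semiample can rescue the conjecture in positive characteristic.

Section \ref{SectionPolytope} attaches a lattice polytope to a matroid and bounds the dimensions of some of its faces. Section \ref{SectionVolume} uses this polytope to prove Theorems \ref{Independent} and \ref{Morphisms}. Theorems \ref{Counterexample} and \ref{Classification} are proved in Sections \ref{SectionHR} and \ref{SectionIM}, and Section \ref{SectionProblems} lists what remains open.

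\section{The nullity polytope of a matroid}\label{SectionPolytope}

\subsection{}

Let $\M$ be a matroid of rank $r$ on a set $E$ with $n$ elements. Its nullity function
\[
\nu(G)\coloneqq|G|-\rk_\M(G)
\]
is increasing and supermodular. We set $s=\nu(E)=n-r$. We write $\mathbf{e}_S\in\RR^E$ for the indicator vector of $S$, and $\mathbf{e}'_1,\ldots,\mathbf{e}'_s$ for the standard basis of $\RR^s$.

\begin{definition}
The \emph{nullity polytope} $\mathrm{P}_\M\subseteq\RR^E\times\RR^s$ is the convex hull of the \emph{generators}
\[
p(G,0)\coloneqq\mathbf{e}_{E\setminus G}\quad\text{and}\quad p(G,j)\coloneqq\mathbf{e}_{E\setminus G}+\big(\nu(G)-j+1\big)\mathbf{e}'_j,
\]
where $G\subseteq E$ and $1\le j\le\nu(G)$. Its support function is
\[
\alpha_\M(u,v)\coloneqq\max_{p\in\mathrm{P}_\M}\langle p,(u,v)\rangle\quad\text{for }(u,v)\in\RR^E\times\RR^s.
\]
\end{definition}

\begin{example}
If $\M$ is free, then $\mathrm{P}_\M$ is the unit cube. If $\M$ is a circuit, then $\mathrm{P}_\M$ is a pyramid over the unit cube. If $\M$ has rank zero, then $\mathrm{P}_\M$ projects onto the simplex in $\RR^n$ with vertices $0,n\mathbf{e}'_1,(n-1)\mathbf{e}'_2,\ldots,\mathbf{e}'_n$, whose normalized volume is $n!$.
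\end{example}

We write $x^+$ for the coordinatewise maximum of a vector $x$ and $0$. Since $\nu$ is increasing, replacing a coordinate of a generator by zero produces a point of $\mathrm{P}_\M$. As $\mathrm{P}_\M$ lies in the nonnegative orthant, it follows that $\alpha_\M(u,v)=\alpha_\M(u^+,v^+)$, and that the face of $\mathrm{P}_\M$ maximizing $(u,v)$ is contained in the face maximizing $(u^+,v^+)$.

\begin{lemma}\label{Minors}
Let $i$ be an element of $E$.
\begin{enumerate}[(1)]\itemsep 5pt
\item If $i$ is not a loop, the restriction of $\alpha_\M$ to $\{u_i=0\}$ is $\alpha_{\M/i}$.
\item If $i$ is a loop, the restriction of $\alpha_\M$ to $\{u_i=v_1=0\}$ is $\alpha_{\M\setminus i}$, with $v_2,\ldots,v_s$ as the last coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction is the support function of a coordinate projection of $\mathrm{P}_\M$. Because $\nu$ is increasing, this projection is the convex hull of the images of the generators $p(G\cup i,j)$ with $G\subseteq E\setminus i$. Now $\nu(G\cup i)=\nu_{\M/i}(G)$ in the first case, and $\nu(G\cup i)=\nu_{\M\setminus i}(G)+1$ in the second.
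\end{proof}

\subsection{}

We compare $\alpha_\M$ with a simpler function on the support of the augmented Bergman fan of $\M$, defined in \cite{BHMPW22}. With our choice of signs, this support is
\[
\Sigma_\M\coloneqq\Big\{u\in\RR^E\ \Big|\ \text{$\{i\mid u_i<0\}$ is independent, and $\{i\mid u_i\le t\}$ is a flat for all $t\ge0$}\Big\}.
\]
Note that $u_i=0$ on $\Sigma_\M$ when $i$ is a loop. Let $L$ be the set of loops, let $m=|L|$, and put
\[
\beta_\M(u,v)\coloneqq m\,v_1^++\sum_{i\in E}u_i^+,
\]
where the first term is omitted if $m=0$. The following lemma is the main ingredient of Theorem \ref{Independent}.

\begin{lemma}\label{FaceLemma}
Let $(u,v)$ be a point of $\Sigma_\M\times\RR^s$ with $\alpha_\M(u,v)\neq\beta_\M(u,v)$. Then the face of $\mathrm{P}_\M$ maximizing $(u,v)$ has dimension at most $n-2$.
\end{lemma}

\begin{proof}
Since $u^+\in\Sigma_\M$, we may suppose that $u$ and $v$ are nonnegative. Write $u(G)=\sum_{i\in G}u_i$. The number $\beta_\M(u,v)$ is the value of $(u,v)$ at $p(L,1)$ if $m>0$, and at $p(L,0)$ if $m=0$. Therefore,
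\begin{equation}\label{Strict}
\alpha_\M(u,v)>\beta_\M(u,v)\ge u(E).
\end{equation}
For $t>0$, let $\mathscr{G}(t)$ be the collection of subsets of $E$ that maximize
\[
g_t(G)\coloneqq t\,\nu(G)-u(G).
\]
We need two properties of these collections.
\begin{enumerate}[(a)]\itemsep 5pt
\item Every member of $\mathscr{G}(t)$ is a flat.
\item If $t\le t'$, $G\in\mathscr{G}(t)$, and $G'\in\mathscr{G}(t')$, then $G\cap G'\in\mathscr{G}(t)$ and $G\cup G'\in\mathscr{G}(t')$.
\end{enumerate}
For (a), consider the flat $F_t=\{i\mid u_i<t\}$. If $G\not\subseteq F_t$, then $G$ has larger rank than $G\cap F_t$, so
\[
t\big(\nu(G)-\nu(G\cap F_t)\big)<t\,|G\setminus F_t|\le u(G\setminus F_t),
\]
and $G$ is not a maximizer. Thus any $G\in\mathscr{G}(t)$ lies in $F_t$, and so does its closure. Adding to $G$ another element $i$ of its closure would increase $g_t$ by $t-u_i>0$, so $G$ is a flat. Property (b) is the usual lattice property of maximizers of supermodular functions: the difference $g_t(G\cap G')+g_{t'}(G\cup G')-g_t(G)-g_{t'}(G')$ equals
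\[
t'\big(\nu(G\cup G')-\nu(G')\big)-t\big(\nu(G)-\nu(G\cap G')\big)\ge0 .
\]

Let $J$ be the set of indices $j$ for which the face contains a generator $p(G,j)$. By \eqref{Strict}, we have $0\notin J$, and $v_j>0$ for all $j\in J$. For $j\in J$, the value of $(u,v)$ at $p(G,j)$ is
\[
u(E)+g_{v_j}(G)-(j-1)v_j,
\]
and this expression is at most $u(E)$ when $\nu(G)<j$. Hence, for $j\in J$, the generators $p(G,j)$ on the face correspond exactly to the members $G$ of $\mathscr{G}(v_j)$.

By (b), the collection $\mathscr{G}=\bigcup_{j\in J}\mathscr{G}(v_j)$ is closed under union and intersection. Choose a maximal chain $G_0\subsetneq\cdots\subsetneq G_k$ in $\mathscr{G}$. Any $G\in\mathscr{G}$ lies between $G_0$ and $G_k$, and $G_{l-1}\cup(G\cap G_l)$ is either $G_{l-1}$ or $G_l$. So $G$ is the union of $G_0$ and some of the differences $G_l\setminus G_{l-1}$, and the vectors $\mathbf{e}_{E\setminus G}$ for $G\in\mathscr{G}$ lie in an affine space of dimension $k$. The face lies in the product of this affine space with $\RR^J$. It also lies in a level set of $(u,v)$, which is not constant on $\RR^J$. Using (a) to bound $k$, we see that its dimension is at most
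\[
k+|J|-1\le r-\rk_\M(G_0)+|J|-1 .
\]
Since $J\subseteq[s]$ and $r+s=n$, we are done unless $G_0=L$ and $1\in J$.

Suppose this is the case, and choose $j\in J$ with $L\in\mathscr{G}(v_j)$. Then $j\le m$, and \eqref{Strict} gives $(m-j+1)v_j>mv_1$, so $v_j>v_1$. Every flat contains $L$, so (a) and (b) give $L\in\mathscr{G}(v_1)$. This means that $p(L,1)$ lies on the face, contradicting \eqref{Strict}.
\end{proof}

\section{The volume property}\label{SectionVolume}

\subsection{}

We recall some intersection theory on the toric variety $X$ of a unimodular projective fan $\Delta$. Rays are identified with their primitive generators $\rho$, and signs are chosen so that the monomial with exponent $p$ has a pole of order $\langle p,\rho\rangle$ along the boundary divisor $D_\rho$. A function $\alpha$ that is linear on the cones of $\Delta$ defines the divisor $\sum_\rho\alpha(\rho)D_\rho$, again denoted $\alpha$. If $\alpha$ is the support function of a lattice polytope, this divisor is basepoint-free, and its restriction to $D_\rho$ is pulled back from the toric variety of the face maximizing $\rho$.

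Chow classes on $X$ correspond to Minkowski weights on $\Delta$, and are multiplied by the fan displacement rule \cite{FS97}. The product of $\alpha$ with a Minkowski weight depends only on the restriction of $\alpha$ to the support of the weight. It is compatible with refining $\Delta$, and it may be computed in any rational subspace containing that support \cite{AR10,Kat12}.

We apply this to the set
\[
\Sigma\coloneqq\Sigma_\M\times\RR^s=\Sigma_{\M'},\quad\text{where }\M'=\M\oplus\mathrm{U}_{s,s}.
\]
Let $\widetilde{\M}$ be the free coextension of $\M'$ by an element $0$. This is a loopless matroid of rank $n+1$. Its flats are the independent sets of $\M'$ and the unions of $\{0\}$ with the flats of $\M'$. Normalizing the $0$-th coordinate to be zero, we see that $\Sigma$ is the support of the Bergman fan of $\widetilde{\M}$.

Choose a unimodular projective fan $\Delta$ in $\RR^E\times\RR^s$ that refines the coordinate orthants and the normal fan of $\mathrm{P}_\M$, and has a subfan with support $\Sigma$. The constant weight $1$ on the $n$-dimensional cones in $\Sigma$ is a Minkowski weight $[\Sigma]$. Consider the basepoint-free divisors
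\[
\HH_0\coloneqq\alpha_\M\quad\text{and}\quad\HH_i\coloneqq u_i^+\ \ \text{for $i\in E$}.
\]

\begin{proposition}\label{Degrees}
We have $\HH_i^2\cdot[\Sigma]=0$ for all $i\in E$. For any $S\subseteq E$,
\[
\deg\Big(\HH_0^{n-|S|}\prod_{i\in S}\HH_i\cdot[\Sigma]\Big)=
\begin{cases}(n-|S|)!&\text{if $S$ is independent in $\M$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
The Minkowski weight of $\HH_i$ is the hyperplane $u_i=0$ with weight $1$, and we displace it into the region $u_i<0$. If $i$ is a loop, $\Sigma$ does not meet this region, so $\HH_i\cdot[\Sigma]=0$. Otherwise, the part of $\Sigma$ in this region is $\RR_{<0}\times\Sigma_{\M/i}\times\RR^s$, and hence
\[
\HH_i\cdot[\Sigma]=\big[\{0\}\times\Sigma_{\M/i}\times\RR^s\big].
\]
Since $u_i^+$ vanishes on this set, $\HH_i^2\cdot[\Sigma]=0$. In the same way, if $i$ is a loop,
\[
v_1^+\cdot[\Sigma]=\big[\{0\}\times\Sigma_{\M\setminus i}\times\{0\}\times\RR^{s-1}\big].
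\]

We now use induction on $n$, the case $n=0$ being trivial. The first displayed formula and Lemma \ref{Minors} (1) prove the assertion for all nonempty $S$. The second formula and Lemma \ref{Minors} (2) show that $\HH_0^{n-1}\cdot v_1^+\cdot[\Sigma]$ has degree $(n-1)!$ when $m>0$. As there are $n-m$ elements that are not loops,
\[
\deg\big(\HH_0^{n-1}\cdot\beta_\M\cdot[\Sigma]\big)=m\,(n-1)!+(n-m)(n-1)!=n!.
\]
It remains to replace $\beta_\M$ by $\HH_0=\alpha_\M$. The difference is
\[
\sum_\rho\big(\alpha_\M(\rho)-\beta_\M(\rho)\big)\deg\big(\HH_0^{n-1}\cdot D_\rho\cdot[\Sigma]\big).
\]
If $\rho$ is not in $\Sigma$, then $D_\rho\cdot[\Sigma]=0$. If $\rho$ is in $\Sigma$ and $\alpha_\M(\rho)\ne\beta_\M(\rho)$, then by Lemma \ref{FaceLemma} the restriction of $\HH_0$ to $D_\rho$ is pulled back from a variety of dimension at most $n-2$, so $\HH_0^{n-1}\cdot D_\rho=0$. Thus every term vanishes.
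\end{proof}

\subsection{}

Proposition \ref{Degrees} says that
\begin{equation}\label{VolumeIdentity}
\mathrm{I}_\M=\frac{1}{n!}\deg\big((w_0\HH_0+\cdots+w_n\HH_n)^n\cdot[\Sigma]\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Independent}]
The Chow ring of a unimodular quasi-projective fan that has the same support as the Bergman fan of a loopless matroid is a K\"ahler algebra, with $\mathscr{K}$ the cone of strictly convex piecewise linear functions; see \cite{AHK18} and \cite[Theorem 1.6 and Section 5]{ADH23}. We apply this to the subfan of $\Delta$ supported on $\Sigma$. The classes $\HH_i$ are nef in its Chow ring because they are limits of ample classes on $X$. The first assertion now follows from \eqref{VolumeIdentity}.

Suppose that $\M$ is represented by vectors $x_i$ spanning a vector space $V$ over $\FF$. View the $x_i$ as functions on the dual space $V^*$, choose general constants $b_i\in\FF$, and embed
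\[
V^*\times\mathbb{A}^s\longrightarrow\mathbb{A}^E\times\mathbb{A}^s,\qquad(\xi,z)\longmapsto\big((x_i(\xi)+b_i)_{i\in E},z\big).
\]
The coordinate functions on the image, together with the constant function $1$, represent $\widetilde{\M}$. The intersection of the image with the torus therefore has tropicalization $\Sigma$ with all multiplicities $1$, and its closure $Y$ in $X$ has class $[\Sigma]$ \cite[Sections 4.1, 4.2, and 6.7]{MS15}. By \eqref{VolumeIdentity}, the restrictions of the $\HH_i$ to $Y$ have volume polynomial $\mathrm{I}_\M$.
\end{proof}

On this variety $Y$, the divisor $\HH_i$ is the class of a fiber of $x_i$. So $Y$ is a birational model of $V^*\times\mathbb{A}^s$ with the following property: for every independent set $S$, the divisor $\HH_0$ has top self-intersection number $(n-|S|)!$ on the closure of a general fiber of $(x_i)_{i\in S}$.

\begin{proof}[Proof of Theorem \ref{Morphisms}]
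We may suppose that $\B_f\ne0$, and that $f$ is represented by vectors $x_i$ spanning $V$ and a surjective linear map $\theta:V\to W$ with kernel $K$. Let $\kappa$ be the number of circuits of $f^{-1}(\N)$. For each such circuit $C$, choose a nontrivial relation $\sum_{i\in C}\lambda_i\theta(x_i)=0$, and put
\[
x_C\coloneqq\sum_{i\in C}\lambda_ix_i\in K.
\]
If $T$ is a basis of $f^{-1}(\N)$, and $C(i)$ is the fundamental circuit of $i\notin T$, then for any $S\supseteq T$,
\begin{equation}\label{Splitting}
\operatorname{span}(x_i)_{i\in S}=\operatorname{span}(x_i)_{i\in T}\oplus\operatorname{span}(x_{C(i)})_{i\in S\setminus T}.
\end{equation}
In particular, the vectors $x_C$ span $K$. Applying the previous construction to these $\kappa$ vectors, we get a model $Y'$ of $U'=K^*\times\mathbb{A}^{\kappa-\dim K}$ with a basepoint-free divisor $\HH'_0$.

Let $U=V^*\times\mathbb{A}^{\kappa-\dim K}$, which has dimension $d=\kappa+\dim W=n+\delta(f)$. The projection $U\to U'$ and the functions $x_i$ map $U$ birationally onto a subvariety $Y\subseteq Y'\times(\mathbb{P}^1)^n$. Let $\HH_0$ be the pullback of $\HH'_0$ to $Y$, and let $\HH_i$ be the pullback of a point in the $i$-th projective line, so that $\HH_i^2=0$.

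We compute the degree of $\HH_0^{d-|S|}\prod_{i\in S}\HH_i$. It is zero if $S$ is dependent in $\M$. Otherwise, it is the top self-intersection number of $\HH_0$ on the closure of a general fiber $U_S\subseteq U$ of $(x_i)_{i\in S}$. If $f(S)$ does not span $\N$, then a nonzero element of $V^*$ vanishes on $K$ and on the $x_i$ for $i\in S$. The map $U_S\to U'$ then has fibers of positive dimension, and the degree is zero. If $f(S)$ spans $\N$, choose a basis $T\subseteq S$ of $f^{-1}(\N)$. By \eqref{Splitting}, the vectors $(x_{C(i)})_{i\in S\setminus T}$ are independent, and $U_S$ maps isomorphically onto one of their general fibers in $U'$. The degree is then
\[
\big(\kappa-|S\setminus T|\big)!=(d-|S|)!.
\]
Thus the volume polynomial of $\HH_0,\ldots,\HH_n$ is $w_0^{d-n}\B_f$.
\end{proof}

Realizable volume polynomials over $\FF$ are preserved by partial derivatives, and by \emph{upper truncation}, which deletes the monomials whose exponent in a given variable exceeds a given bound \cite[Section 1]{GHMSW25}.

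\begin{corollary}\label{Uniform}
If $\M$ is representable over $\FF$ and $f^{-1}(\N)$ is uniform, then $\B_f$ is a realizable volume polynomial over $\FF$.
\end{corollary}

\begin{proof}
If $\B_f$ is nonzero and $\N$ has rank $k$, then $\B_f$ is obtained from $\mathrm{I}_\M$ by deleting the monomials in which the exponent of $w_0$ exceeds $n-k$.
\end{proof}

\section{The Hodge--Riemann obstruction}\label{SectionHR}

\subsection{}

Let $g$ be a form of degree five that is a limit of volume polynomials of nef classes in K\"ahler algebras. Let $R$ be the graded ring of differential operators with constant coefficients in the variables of $g$, and set $\deg(\xi)=\xi g$ for $\xi\in R^5$. We call an element of $R^1$ \emph{positive} or \emph{nonnegative} if all its coefficients are. Let $\mathscr{N}\subseteq R^4$ be the span of the products $\sigma y$ such that
\[
\text{$\sigma$ is a product of three nonnegative elements of $R^1$},\quad y\in R^1,\quad\sigma g\neq0,\quad\sigma yg=0 .
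\]
The next proposition is a variant of \cite[Theorem 1.1]{Zen26}. We give a complete proof, which follows the norm estimates in that paper.

\begin{proposition}\label{Obstruction}
If $\eta\in R^1$ is positive and $p\in R^2$ satisfies $\eta^2p\in\mathscr{N}$, then $\deg(\eta p^2)\ge0$.
\end{proposition}

\begin{proof}
After perturbing the nef classes, we have K\"ahler algebras $A_m$ and graded homomorphisms $R\to A_m$ that send the generators of $R$ into $\mathscr{K}$, with $\deg_m(\xi)\to\deg(\xi)$ for all $\xi\in R^5$. We denote elements of $R$ and their images by the same letters.

Let $\sigma$ be a product of three nonzero nonnegative elements of $R^1$. The form $\deg_m(\sigma xy)$ on $A^1_m$ is positive on $\eta$ and negative definite on the orthogonal complement of $\eta$. Reversing its sign on this complement gives a Euclidean norm
\[
\|x\|_\sigma^2\coloneqq\frac{2\deg_m(\sigma\eta x)^2}{\deg_m(\sigma\eta^2)}-\deg_m(\sigma x^2),
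\quad\text{which satisfies}\quad|\deg_m(\sigma xy)|\le\|x\|_\sigma\|y\|_\sigma .
\]

We claim that if $\sigma g\neq0$, then $\|x\|_\sigma\le C\|x\|_{\eta^3}$ for a constant $C$ independent of $m$ and $x$. Since $g$ has nonnegative coefficients, the hypothesis means that $\deg(\sigma\eta^2)>0$, and it persists when a factor of $\sigma$ is replaced by a positive element. So it is enough to compare $\sigma=\tau y$ with $\tau\eta$. Rescale $y$ so that $y'=\eta-y$ is positive. Then
\[
\|x\|^2_{\tau y}+\|x\|^2_{\tau y'}=\sum_{z\in\{y,y'\}}\frac{2\deg_m(\tau\eta zx)^2}{\deg_m(\tau z\eta^2)}-\deg_m(\tau\eta x^2).
\]
The denominators have positive limits, $|\deg_m(\tau\eta zx)|\le\|z\|_{\tau\eta}\|x\|_{\tau\eta}$, and $\|z\|_{\tau\eta}$ converges. Hence the right-hand side is at most a constant times $\|x\|^2_{\tau\eta}$, which proves the claim.

If $\sigma y$ is one of the products spanning $\mathscr{N}$, then $\|y\|_\sigma\to0$. By the claim, there are numbers $\epsilon_m\to0$ such that
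\[
|\deg_m(\eta^2px)|\le\epsilon_m\|x\|_{\eta^3}\quad\text{for all $x\in A_m^1$}.
\]
By hard Lefschetz, $\eta^2p=\eta^3z$ for some $z\in A^1_m$. Taking for $x$ the reflection of $z$ that fixes $\eta$ and negates its orthogonal complement, we get $\|z\|_{\eta^3}\le\epsilon_m$. The class $p-\eta z$ is annihilated by $\eta^2$, so the Hodge--Riemann relations in degree two give
\[
0\le\deg_m\big(\eta(p-\eta z)^2\big)=\deg_m(\eta p^2)-\deg_m(\eta^3z^2)\le\deg_m(\eta p^2)+\epsilon_m^2 .
\]
We conclude by letting $m\to\infty$.
\end{proof}

\subsection{}

We apply Proposition \ref{Obstruction} to Example \ref{Five}.

\begin{proof}[Proof of Theorem \ref{Counterexample}]
Suppose that $\B_{f_5}$ is such a limit. Then so is
\[
g(t_0,t_1,t_2,t_3)\coloneqq\frac14\,\B_{f_5}(t_0,t_1,t_1,t_2,t_2,t_3).
\]
This polynomial is obtained from
\[
\tilde g\coloneqq\frac14(t_0+t_1)^2(t_0+t_2)^2(t_0+t_3)
\]
by deleting the monomials that involve at most one of $t_1,t_2,t_3$. Write $h,a,b,c$ for the partial derivatives with respect to $t_0,t_1,t_2,t_3$. Up to the symmetry exchanging $a$ and $b$, the monomials of nonzero degree are the following.
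\[
\begin{array}{c|cccccccc}
\xi&h^3ab&h^3ac&h^2a^2b&h^2a^2c&h^2abc&ha^2b^2&ha^2bc&a^2b^2c\\ \hline
\deg(\xi)&6&3&2&1&2&1&1&1
\end{array}
\]
The operator $e=a+b+c-h$ annihilates $\tilde g$, and each of $ab$, $ac$, $bc$ annihilates $\tilde g-g$. The table shows that $h^2a(3a-h)$ and $h^2b(3b-h)$ annihilate $g$. Therefore $\mathscr{N}$ contains
\[
a^3y,\quad b^3y,\quad c^2yz,\quad abey,\quad acey,\quad bcey,\quad h^2a(3a-h),\quad h^2b(3b-h)
\]
for all positive $y$ and $z$, and by linearity for all $y,z\in R^1$.

Put $a_\pm=a\pm b$. We reduce the multiples of $a_-$ modulo $\mathscr{N}$ to the two elements
\[
\mu_1\coloneqq a_-h^3\quad\text{and}\quad\mu_2\coloneqq a_-h^2c .
\]
The last two relations give $a_-h^2a_+\equiv\mu_1/3$. From $a_-cey\equiv0$ and $c^2yz\equiv0$, we get $a_-ca_+y\equiv a_-chy$. Taking $y=h$ and then $y=a_+$ yields
\[
a_-ha_+c\equiv a_-a_+^2c\equiv\mu_2 .
\]
Next, $a_-a_+^2=a^3-b^3+ab\,a_-$. This gives $a_-a_+^3\equiv ab(a^2-b^2)\equiv0$ and $a_-a_+^2e\equiv0$, so
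\[
a_-ha_+^2\equiv a_-a_+^2(a_++c)\equiv\mu_2 .
\]
Altogether, for real numbers $r_0,r_1,r_2$,
\[
a_-(r_0h+r_1a_++r_2c)^3\equiv F_1\,\mu_1+3F_2\,\mu_2,
\]
where $F_1=r_0^3+r_0^2r_1$ and $F_2=(r_0+r_1)^2r_2+r_0r_1^2$.

Let $\eta=r_0h+r_1a_++r_2c$ and $\ell=s_0h+3a_++s_2c$. Differentiating the last congruence, we see that $\eta^2a_-\ell$ belongs to $\mathscr{N}$ whenever the derivatives of $F_1$ and $F_2$ in the direction $(s_0,3,s_2)$ vanish at $(r_0,r_1,r_2)$. These are two linear equations in $s_0$ and $s_2$. At $\eta=h$, they read $3s_0+3=0$ and $s_2=0$. For $\eta$ near $h$, they therefore have a unique solution $\ell(\eta)$, which depends continuously on $\eta$ and satisfies $\ell(h)=3a_+-h$. By the table,
\begin{align*}
\deg\big(h\,a_-^2(3a_+-h)^2\big)&=9\deg(ha_-^2a_+^2)-6\deg(h^2a_-^2a_+)+\deg(h^3a_-^2)\\
&=9(-2)-6(-4)-12=-6 .
\end{align*}
So, for positive $\eta$ of the above form sufficiently close to $h$, the element $p=a_-\ell(\eta)$ satisfies $\eta^2p\in\mathscr{N}$ and $\deg(\eta p^2)<0$. This contradicts Proposition \ref{Obstruction}.

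Finally, by the Lefschetz principle and resolution of singularities, a volume polynomial of nef divisors in characteristic zero is the volume polynomial of nef classes on a smooth complex projective variety. This proves the second assertion.
\end{proof}

\section{The Ingleton--Main obstruction}\label{SectionIM}

\subsection{}

The proof of Theorem \ref{Classification} uses two classical facts, both valid in every characteristic. The first is the lemma of Ingleton and Main \cite{IM75}; see also \cite{Lin88}.

\begin{lemma}\label{IM}
Let $\Omega$ be an algebraically closed extension of $\FF$, and consider three intermediate fields of transcendence degree two over $\FF$. Suppose that any two of them generate a field of transcendence degree three, and that all three generate a field of transcendence degree four. Then some element of $\Omega\setminus\FF$ is algebraic over each of the three fields.
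\end{lemma}

The second is the Hodge index theorem: for nef divisors $D_1,\ldots,D_{d-2}$ on a $d$-dimensional projective variety, the form $\deg(D_1\cdots D_{d-2}\,xy)$ on divisor classes has at most one positive eigenvalue \cite[Section 1.6]{Laz04}. We use two consequences for such a form.
\begin{enumerate}[(i)]\itemsep 5pt
\item An isotropic class that is orthogonal to a class of positive square lies in the radical.
\item If $x$ and $y$ span a totally isotropic subspace and $y$ is not in the radical, then $x$ is a multiple of $y$ modulo the radical.
\end{enumerate}

\begin{example}\label{Seven}
Let $\mathbf{e}_0,\mathbf{e}_1,\mathbf{e}_2,\mathbf{e}_3$ be a basis of $\FF^4$, and let $\theta:\FF^4\to\FF$ be the coefficient of $\mathbf{e}_1$. Let $\M$ be the matroid of the vectors
\[
x_1=\mathbf{e}_1,\quad x_2=\mathbf{e}_0+\mathbf{e}_1,\quad x_4=\mathbf{e}_2,\quad x_5=\mathbf{e}_0+\mathbf{e}_2,\quad x_6=\mathbf{e}_3,\quad x_7=\mathbf{e}_0+\mathbf{e}_3,
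\]
together with a general vector $x_3$ satisfying $\theta(x_3)=1$. Any three of the seven vectors are independent. The map $\theta$ represents a morphism
\[
f_7:\M\longrightarrow\mathrm{U}_{1,1}\oplus\mathrm{U}_{0,1},
\]
which sends $P=\{1,2,3\}$ to the first element and $Q=\{4,5,6,7\}$ to the loop. Its bases are the independent sets of $\M$ that meet $P$. The pullback of the target has seven circuits and rank one, so $\delta(f_7)=1$.
\end{example}

\begin{proposition}\label{RankOne}
The polynomial $\B_{f_7}$ is not a realizable volume polynomial over $\FF$.
\end{proposition}

\begin{proof}
Suppose that a positive multiple of $\B_{f_7}$ is the volume polynomial of basepoint-free divisors $\HH_0,\ldots,\HH_7$ on a seven-dimensional projective variety $Y$. For $S\subseteq\{0,\ldots,7\}$, let $K_S\subseteq\FF(Y)$ be the function field of the image of $Y$ under the linear systems $|\HH_i|$, $i\in S$. The sum $\omega$ of all the $\HH_i$ defines a generically finite map. Hence the transcendence degree of $K_S$ is the largest $k$ with $\deg\big((\sum_{i\in S}\HH_i)^k\omega^{7-k}\big)>0$, which is the degree of $\B_{f_7}$ in the variables $(w_i)_{i\in S}$. This degree is $\rk_\M(S)$ when $0\notin S$, and it is $6$ for both $S=\{0\}$ and $S=\{0\}\cup Q$.

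By Lemma \ref{IM}, there is a transcendental element $\gamma$ that is algebraic over each of $K_{\{1,2\}}$, $K_{\{4,5\}}$, $K_{\{6,7\}}$. It is also algebraic over $K_{\{0\}}$. Replacing $Y$ by a generically finite cover, we may suppose that $\gamma$ is a morphism $Y\to\mathbb{P}^1$. Let $\G$ be the class of a fiber. By dimension, the following products have degree zero:
\begin{enumerate}[--]\itemsep 5pt
\item any product divisible by $\G^2$ or by $\G\HH_1\HH_2$;
\item any product of seven divisors chosen from $\G$, $\HH_0$, and the $\HH_k$ with $k\in Q$.
\end{enumerate}
Write $\langle xyz\rangle$ for the degree of $\HH_0^4\,xyz$, normalized so that $\langle\HH_1\HH_2\HH_3\rangle=1$. For distinct $i,j,k\in[7]$ with $i\in P$, we have
\[
\langle\HH_i\HH_0\HH_0\rangle=30,\qquad\langle\HH_i\HH_j\HH_0\rangle=5,\qquad\langle\HH_i\HH_j\HH_k\rangle=1 .
\]

Fix $i\in P$. For the form $\langle\HH_i\,xy\rangle$, the class $\HH_0-\sum_{j\in[7]\setminus i}\HH_j$ is orthogonal to each of $\HH_0,\ldots,\HH_7$. By (i), it is orthogonal to $\G$ as well:
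\begin{equation}\label{Relation}
\sum_{j\in P\setminus i}\langle\G\HH_i\HH_j\rangle=\langle\G\HH_i\HH_0\rangle-\sum_{k\in Q}\langle\G\HH_i\HH_k\rangle .
\end{equation}
For $k\in\{0\}\cup Q$, the classes $\G$ and $\HH_0$ span a totally isotropic subspace for the form $\langle\HH_k\,xy\rangle$. By (ii), there is a constant $\lambda_k$ with $\langle\G\HH_i\HH_k\rangle=\lambda_k\langle\HH_0\HH_i\HH_k\rangle$ for all $i\in P$. So the right-hand side of \eqref{Relation} does not depend on $i\in P$, and it follows that
\[
\langle\G\HH_1\HH_3\rangle=\langle\G\HH_2\HH_3\rangle=\langle\G\HH_1\HH_2\rangle=0 .
\]

Now apply (ii) to $\G$ and $\HH_2$ for the form $\langle\HH_1\,xy\rangle$. Modulo the radical, $\G=\lambda\HH_2$ for some $\lambda$, and pairing with $\HH_3$ gives $\lambda=0$. Thus $\langle\G\HH_1\HH_0\rangle=0$, and
\[
\deg\big(\G(\HH_0+\HH_1)^6\big)=\deg(\G\HH_0^6)+6\deg(\G\HH_1\HH_0^5)=0 .
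\]
This is impossible: since $\deg(\HH_0+\HH_1)^7>0$, the map defined by $\HH_0+\HH_1$ is generically finite on $Y$, and hence on a general fiber of $\gamma$.
\end{proof}

\subsection{}

The remaining targets are reduced to Example \ref{Seven} by differentiation.

\begin{proof}[Proof of Theorem \ref{Classification}]
If $\N$ is uniform of rank zero or one, then $f^{-1}(\N)$ is uniform for every $f$, and Corollary \ref{Uniform} applies.

Suppose that $\N$ is not of this form, and let vectors $y_j$ represent it. Choose a basis $\{p\}\sqcup T$ of $\N$. If $T$ is nonempty, choose $q\in T$. If $T$ is empty, then $\N$ has a loop, which we call $q$, and we set $\mathbf{e}_q=0$. With the notation of Example \ref{Seven}, consider the matroid on $[7]\sqcup T$ of the following vectors in $\FF^4\oplus\FF^T$:
\[
x_i\ \ \text{for $i\in P$},\qquad x_k+\mathbf{e}_q\ \ \text{for $k\in Q$},\qquad\mathbf{e}_t\ \ \text{for $t\in T$}.
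\]
The linear map that sends $x\in\FF^4$ to $\theta(x)y_p$ and $\mathbf{e}_t$ to $y_t$ represents a morphism $f$ into $\N$. It sends $P$ to $p$, sends $Q$ to $q$, and is the identity on $T$. For $S\subseteq[7]$, the set $S\sqcup T$ is a basis of $f$ if and only if $S$ is a basis of $f_7$. Therefore,
\[
\Big(\prod_{t\in T}\frac{\partial}{\partial w_t}\Big)\B_f=\B_{f_7}.
\]
Partial derivatives preserve realizable volume polynomials, so Proposition \ref{RankOne} shows that $\B_f$ is not one.
\end{proof}

\section{Problems}\label{SectionProblems}

\subsection{}

Theorem \ref{Classification} concerns semiample divisors. In characteristic zero, Theorem \ref{Counterexample} extends its negative part to nef divisors, and to limits, whenever $\N$ has a circuit $C$ with three distinct elements $p_1,p_2,p_3$. Indeed, extend $C\setminus p_3$ to a basis $\{p_1,p_2\}\sqcup T$. Map the free matroid on $[5]\sqcup T$ to $\N$ by sending $1,2$ to $p_1$, sending $3,4$ to $p_2$, sending $5$ to $p_3$, and fixing $T$. Differentiating in the variables indexed by $T$ gives $\B_{f_5}$. The claim follows, since volume polynomials of nef divisors are limits of realizable ones and partial derivatives preserve such limits. The following cases are not covered by our arguments.

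\begin{question}
Is $\B_{f_5}$ a limit of realizable volume polynomials in positive characteristic? Is $\B_{f_7}$ such a limit over some field?
\end{question}

\subsection{}

For a morphism $f$ representable over $\FF$, let $m(f)$ be the least nonnegative integer $m$ such that $w_0^m\B_f$ is a realizable volume polynomial over $\FF$. Theorem \ref{Morphisms} gives $m(f)\le\delta(f)$, with equality for $f_7$. The inequality can be strict by Corollary \ref{Uniform}.

\begin{question}
Is $m(f)$ bounded by a polynomial in the size of the ground set?
\end{question}

\end{document}
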